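\documentclass[a4paper, 12pt, notitlepage]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\puz}{\operatorname{puz}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Prob}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sX}{\mathscr{X}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short solution of the 15 puzzle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the sliding puzzle on an $n\times n$ torus, scrambled by random
moves. Chu and Hough proved that after $\frac52(\pi-1)n^4t$ steps, the total
variation distance to uniformity of one piece tends to that of Brownian motion
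at time $t$. We give a short, self-contained proof, which also yields the
pointwise asymptotics of the distribution. Its ingredients are the spectral
theorem, the diameter of the board and one explicit test function. We also give
a short proof of their theorem that the number of fixed points becomes Poisson
in order $n^4$ steps, without cut-off.
\end{abstract}

\maketitle

\section{Introduction}

The `15 puzzle' is played with fifteen numbered pieces in a $4\times 4$ frame,
by repeatedly pushing a piece into the one empty square. It has been known since
1879 that not every arrangement can be solved \cite{JS79}. Diaconis \cite{D88}
asked instead how long the puzzle takes to scramble. In the model studied by Chu
and Hough \cite{CH19}, the board is the torus $\bT=(\zed/n\zed)^2$ and carries
$n^2-1$ pieces. At each step the empty square either stays put or trades places
with one of its four neighbors, the five options being equally likely. The
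purpose of this note is to give a simple proof of the main theorem of
\cite{CH19}, in the following slightly stronger form.

Let $\theta_t$ be the density at time $t$ of standard Brownian motion on
$(\bR/\zed)^2$ started from $0$, and let $d_{\Br}(t)=\frac12\int|\theta_t-1|$ be
its total variation distance to uniformity. Fix a piece. Write $X_T$ for its
displacement after $T$ steps, and $Y_T$ for the position of the empty square
relative to it.

\begin{theorem}\label{single}
Let $c_{\puz}=\frac52(\pi-1)$, fix $t_0>0$, and set
$T=\lfloor c_{\puz}n^4t\rfloor$. As $n\to\infty$,
\begin{equation}\label{local}
 n^4\,\Prob(X_T=x,\ Y_T=y)=\theta_t(x/n)+o(1),
\end{equation}
uniformly in $x\in\bT$, $y\in\bT\setminus\{0\}$, $t\geq t_0$ and the initial
configuration. In particular, the total variation distance to uniformity of the
piece at time $T$ tends to $d_{\Br}(t)$, uniformly for $t\geq t_0$. So does that
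of the pair formed by the piece and the empty square.
\end{theorem}

The second theorem of \cite{CH19} concerns the number $F_T$ of pieces which
occupy their starting square at time $T$. It also has a short proof.

\begin{theorem}\label{poisson}
Let $T=T(n)\geq n^4$. If $T/n^4\to\infty$, then $F_T$ converges in distribution
to $\Pois(1)$. If $T/n^4$ is bounded, then no subsequence of $F_T$ does so.
\end{theorem}

Let $D_n(T)$ be the total variation distance from the law of $F_T$ to
$\Pois(1)$. As in \cite{CH19}, it follows that this distance has no cut-off.

\begin{cor}\label{nocutoff}
There is no sequence $T_n$ for which both $D_n(\lfloor T_n/2\rfloor)\to1$ and
$\sup_{T\geq 2T_n}D_n(T)\to0$.
\end{cor}

The $O(n^4\log n)$ bound for the whole puzzle and the coupling constructed in
\cite{CH19} are separate results, which we do not revisit.

\subsection{Discussion of method}
In \cite{CH19}, Theorem \ref{single} is obtained by cutting the trajectory at
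renewal times. This calls for return probabilities, estimates on the
characteristic function of a hitting time, a three dimensional local limit
theorem, and concentration inequalities to get back to a deterministic time.

We stay at a deterministic time and take the Fourier transform in the position
of the piece. Each frequency gives a Hermitian matrix indexed by the relative
position of the empty square. Only its eigenvalues of size about $n^{-4}$
matter. Since the board has area $n^2$ and diameter $O(n)$, Cauchy--Schwarz
shows that an eigenfunction with eigenvalue $o(n^{-3})$ is almost constant.
Hence at most one eigenvalue matters, and pairing its eigenfunction with an
explicit function evaluates it. One formula covers all frequencies, so it gives
both the constant $c_{\puz}$ and the bound needed to sum the Fourier series. The
complete proof is in Sections \ref{walk}--\ref{onepiece}.

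For Theorem \ref{poisson} we count the small eigenvalues of the chain which
follows $d$ pieces. The usual difficulty is that these pieces obstruct one
another. We do not steer around obstructions. Each piece in turn is dragged a
random distance, by a word chosen as though the others were absent, and this
displaces the others by only $O(1)$. This argument replaces the auxiliary chains
and the induction on scales in \cite{CH19}.

\subsection{Related work}
Morris and Raymer \cite{MR17} proved that the whole puzzle needs at least order
$n^4\log n$ steps to mix, and Hough \cite{H26} has recently established cut-off
at that order. The factor $\pi-1$ was known earlier in the physics literature on
a tracer moved by a single vacancy, see Brummelhuis and Hilhorst \cite{BH88}.

The paper \cite{H26} quotes the single piece limit from \cite{CH19}, but it is
the work closest to ours in method. The quadratic form \eqref{form} below
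appears in \cite[\S4.1]{H26}, on a bounded box around the piece. There its least
eigenvalue is expanded near frequency $0$ by perturbation theory, and the
constant is identified through an effective resistance. The slowest mode of one
piece on the torus is the subject of \cite[\S9.1]{H26}, and we claim no novelty
for the size of that eigenvalue. The simplification here comes from Lemma
\ref{test}, which is exact at every frequency, and from the fact that a diameter
bound suffices to apply it. Telescoping along words, the decomposition by the
relative position of the empty square, and a much finer eigenvalue count for
many pieces occur in \cite[\S\S3, 5, 7]{H26}. We do not need the non-clustering
estimates proved there.

Several other ideas used below are standard. Local limit theorems are commonly
derived from the leading eigenvalue of a twisted transition matrix, as in
\cite{KS83}. Our test function is a form of the corrector for a tagged particle
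\cite{KV86}. Controlling a spectrum through an averaging operator and a path
argument is the local Poincar\'e method of Diaconis and Saloff-Coste \cite{DS96}.
The five move word which drags a piece is familiar from algorithms for solving
the puzzle, see \cite{P95}. The use of moments for Theorem \ref{poisson} follows
\cite{CH19}. None of the results of these papers is needed in the proofs.

\section{Background and notation}
Throughout, $n$ is sufficiently large. Both $A\ll B$ and $A=O(B)$ mean that
$|A|\leq CB$ for a constant $C$, and $c$ denotes a positive constant. Constants
may depend on $t_0$ in Section \ref{onepiece} and on $d$ in Section
\ref{several}, and are otherwise absolute. Inner products and norms of functions
are taken with respect to counting measure. The letter $h$ ranges over the four
moves $\pm e_1,\pm e_2$ of the empty square.

Put $V=\bT\setminus\{0\}$, with the nearest neighbor edges inherited from $\bT$.
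A geodesic of $\bT$ can be diverted around $0$ at a cost of two steps, so $V$
has diameter at most $2n$.

We use the Fourier expansion
\begin{equation}\label{theta}
 \theta_t(z)=\sum_{k\in\zed^2}e^{-2\pi^2|k|^2t}\,e^{-2\pi i k\cdot z},
\end{equation}
which shows that the functions $\theta_t$, $t\geq t_0$, are uniformly bounded
and uniformly Lipschitz. We also use the elementary inequality
\begin{equation}\label{lazy}
 |1-\mu/5|\leq e^{-\mu/20}\qquad(0\leq\mu\leq 8).
\end{equation}

\section{Description of the random walk}\label{walk}
The pair $(X_T,Y_T)$ is a Markov chain on $\bT\times V$, started at $(0,y_0)$
for some $y_0\in V$. The move $h$ acts by
\begin{equation}\label{move}
 (x,y)\mapsto
 \begin{cases}(x,\,y+h)&\text{if } y+h\neq0,\\
 (x+y,\,-y)&\text{if } y+h=0.\end{cases}
\end{equation}
Let $\xi=2\pi k/n$ with $k\in\zed^2\cap(-\frac n2,\frac n2]^2$. For a function
$f$ on $V$ define
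\[
 H_\xi f(y)=\sum_h\bigl(f(y)-f(y+h)\bigr),
\]
where a term $f(0)$ on the right is to be read as $e^{i\xi\cdot y}f(-y)$. By
\eqref{move}, the transition operator sends $e^{i\xi\cdot x}f(y)$ to
$e^{i\xi\cdot x}(I-\frac15H_\xi)f(y)$. Hence
\begin{equation}\label{fourier}
 \E\bigl[e^{i\xi\cdot X_T}\one(Y_T=y)\bigr]=(I-\tfrac15H_\xi)^T(y_0,y).
\end{equation}
The matrix $H_\xi$ is Hermitian, with quadratic form
\begin{equation}\label{form}
 \langle H_\xi f,f\rangle
 =\sum_{\text{edges }\{y,y'\}\text{ of }V}|f(y)-f(y')|^2
 +\sum_{j=1}^2|f(e_j)-e^{i\xi_j}f(-e_j)|^2.
\end{equation}
The absolute values in each row sum to $8$, so its eigenvalues lie in $[0,8]$.

\section{The spectrum of a single piece}\label{spectrum}
Let $\Delta u(y)=\sum_h(u(y)-u(y+h))$ be the Laplacian of the full torus $\bT$.
For $j=1,2$ define
\[
 u_j(y)=\frac1{n^2}\sum_{\omega\neq0}
 \frac{\sin\omega_j\,\sin(\omega\cdot y)}{2-\cos\omega_1-\cos\omega_2},
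 \qquad \rho=u_1(e_1)=u_2(e_2),
\]
where $\omega$ runs over $\frac{2\pi}{n}\bT$. Applying $\Delta$ term by term
gives $\Delta u_j=\delta_{e_j}-\delta_{-e_j}$. The function $u_j$ is odd, and
the substitution $\omega_1\mapsto-\omega_1$ shows that $u_1(e_2)=u_2(e_1)=0$.
Since $u_j$ is harmonic away from $\pm e_j$, the maximum principle gives
$|u_j|\leq\rho$.

\begin{lemma}\label{rho}
As $n\to\infty$, $\rho\to1-\frac2\pi$. In particular, $0\leq\rho\leq\frac12$ for
large $n$, and $\frac{1-\rho}{1+\rho}\to\frac1{\pi-1}$.
\end{lemma}

\begin{proof}
The number $\rho$ is a Riemann sum for the mean value of
$\sin^2a/(2-\cos a-\cos b)$, a function which is bounded by $2$ and continuous
away from the origin. Its mean over $b$ is $\sin^2a/\sqrt{(2-\cos a)^2-1}$.
Substituting $z=\cos a$ and then $1+z=4\sin^2s$, we find
\[
 \rho\to\frac1\pi\int_{-1}^1\sqrt{\frac{1+z}{3-z}}\,dz
 =\frac8\pi\int_0^{\pi/4}\sin^2s\,ds=1-\frac2\pi.\qedhere
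\]
\end{proof}

The test function is
\[
 g=1+i\alpha_1u_1+i\alpha_2u_2,\qquad
 \alpha_j=\frac{\sin\xi_j}{1+\rho\cos\xi_j}.
\]
It satisfies $|g|\leq3$ and, since the $u_j$ are odd, $\sum_{y\in V}g(y)=n^2-1$.

\begin{lemma}\label{test}
For every frequency $\xi$, the restriction of $g$ to $V$ satisfies
\[
 H_\xi g=\sum_{j=1}^2\kappa(\xi_j)\,(\delta_{e_j}+\delta_{-e_j}),
 \qquad
 \kappa(s)=\frac{(1-\rho)(1-\cos s)}{1+\rho\cos s}.
\]
\end{lemma}

\begin{proof}
Away from the four neighbors of $0$ we have $H_\xi g=\Delta g=0$. At $e_j$,
\begin{align*}
 H_\xi g(e_j)&=\Delta g(e_j)+g(0)-e^{i\xi_j}g(-e_j)\\
 &=i\alpha_j+1-e^{i\xi_j}(1-i\rho\alpha_j).
\end{align*}
The imaginary part is $\alpha_j(1+\rho\cos\xi_j)-\sin\xi_j=0$. The real part is
$1-\cos\xi_j-\rho\alpha_j\sin\xi_j=\kappa(\xi_j)$. At $-e_j$ every term is
replaced by its complex conjugate.
\end{proof}

Call an eigenvalue of $H_\xi$ \emph{small} if it is at most $n^{-7/2}$.

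\begin{lemma}\label{small}
Counting multiplicity, $H_\xi$ has at most one small eigenvalue. If $\mu$ is
small, then it has an eigenfunction which equals $1+O(n^{-1/4})$ at every point
of $V$, and
\begin{equation}\label{mu}
 \mu=\bigl(1+O(n^{-1/4})\bigr)\,\frac{2\kappa(\xi_1)+2\kappa(\xi_2)}{n^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be any eigenfunction with small eigenvalue $\mu$, scaled so that
$f(y_*)=1=\max|f|$ for some $y_*$. Apply Cauchy--Schwarz along a shortest path
in $V$ from $y_*$ to $y$. By \eqref{form},
\[
 |f(y)-1|^2\leq2n\langle H_\xi f,f\rangle=2n\mu\|f\|^2
 \leq2n^3\mu\leq2n^{-1/2}.
\]
Two functions this close to $1$ cannot be orthogonal, which proves uniqueness.
By Lemma \ref{test},
\[
 \mu\langle f,g\rangle=\langle f,H_\xi g\rangle
 =\sum_{j=1}^2\kappa(\xi_j)\bigl(f(e_j)+f(-e_j)\bigr).
\]
Here $\langle f,g\rangle=n^2(1+O(n^{-1/4}))$, $f(\pm e_j)=1+O(n^{-1/4})$ and
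$\kappa\geq0$, so \eqref{mu} follows.
\end{proof}

\section{The mixing of a single piece, proof of Theorem \ref{single}}
\label{onepiece}

\begin{proof}[Proof of Theorem \ref{single}]
All estimates are uniform in $t\geq t_0$, $y_0$ and $y$. Expand \eqref{fourier}
in an orthogonal basis of eigenfunctions. By \eqref{lazy}, the eigenvalues which
are not small together contribute a matrix of operator norm at most
$\exp(-Tn^{-7/2}/20)\ll n^{-5}$. A small eigenvalue $\mu$ with eigenfunction $f$
contributes $(1-\mu/5)^Tf(y_0)\overline{f(y)}/\|f\|^2$. Thus, by Lemma
\ref{small},
\[
 n^2\,\E\bigl[e^{i\xi\cdot X_T}\one(Y_T=y)\bigr]=\psi(k)+O(n^{-3}),
\]
where $\psi(k)=(1+O(n^{-1/4}))(1-\mu/5)^T$ if $H_\xi$ has a small eigenvalue
$\mu$, and $\psi(k)=0$ if not. Put $\psi(k)=0$ also for
$k\notin(-\frac n2,\frac n2]^2$. Fourier inversion gives
\begin{equation}\label{inversion}
 n^4\,\Prob(X_T=x,\ Y_T=y)
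 =\sum_{k\in\zed^2}\psi(k)\,e^{-2\pi ik\cdot x/n}+O(n^{-1}).
\end{equation}

Since $\kappa(s)\gg s^2$ for $|s|\leq\pi$, formula \eqref{mu} shows that a small
eigenvalue satisfies $\mu\gg|k|^2/n^4$. Hence $\psi(k)\ll e^{-c|k|^2}$ for all
$k$.

Now fix $k$. By \eqref{form},
$\langle H_\xi1,1\rangle/\|1\|^2\leq|\xi|^2/(n^2-1)$, which is less than
$n^{-7/2}$ for large $n$. So a small eigenvalue exists, and by \eqref{mu} and
Lemma \ref{rho} it is
\[
 \mu=(1+o(1))\,\frac{4\pi^2|k|^2}{(\pi-1)n^4}.
\]
Therefore $T\mu/5=(1+o(1))\,2\pi^2|k|^2t$, and
$\psi(k)=e^{-2\pi^2|k|^2t}+o(1)$.

By dominated convergence, $\sum_k|\psi(k)-e^{-2\pi^2|k|^2t}|\to0$. Comparing
\eqref{inversion} with \eqref{theta} proves \eqref{local}. Summing over $y$
gives
\begin{equation}\label{marginal}
 n^2\,\Prob(X_T=x)=\theta_t(x/n)+o(1).
\end{equation}
By \eqref{local} and \eqref{marginal}, both total variation distances equal
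\[
 \frac1{2n^2}\sum_{x\in\bT}|\theta_t(x/n)-1|+o(1).
\]
This Riemann sum tends to $d_{\Br}(t)$ uniformly, because the $\theta_t$ are
uniformly Lipschitz.
\end{proof}

\section{The mixing of several pieces, proof of Theorem \ref{poisson}}
\label{several}
Fix $d\geq1$. Let $\sX_d$ be the set of tuples $\sigma=(x_1,\dots,x_d;b)$ of
distinct points of $\bT$, recording $d$ marked pieces and the empty square. Each
move $h$ acts as a permutation $\sigma\mapsto\sigma h$ of $\sX_d$, with inverse
$-h$. Hence the transition matrix $P_d$ is symmetric. The matrix $L=5(I-P_d)$
has Dirichlet form
\[
 \sE(f)=\langle Lf,f\rangle=\frac12\sum_{\sigma,h}|f(\sigma h)-f(\sigma)|^2
\]
and eigenvalues $0=\mu_0\leq\mu_1\leq\dots\leq8$. Let $f_0,f_1,\dots$ be
corresponding real orthonormal eigenfunctions, with $f_0$ constant.

\begin{theorem}\label{trace}
For $T\geq n^4$ we have $\sum_{\ell\geq1}|1-\mu_\ell/5|^T\ll e^{-cT/n^4}$.
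\end{theorem}

We first explain how this implies the results on fixed points.

\begin{proof}[Deduction of Theorem \ref{poisson}]
For a $d$-tuple $a$ of distinct squares, let $\one_a$ be the indicator function
on $\sX_d$ of $(x_1,\dots,x_d)=a$. If the empty square starts at $b$, then the
$d$th factorial moment of $F_T$ is
\[
 M_d=\sum_{a\not\ni b}(P_d^T\one_a)(a;b).
\]
By translation invariance this does not depend on $b$. Averaging over $b$,
\[
 M_d=\frac1{n^2}\sum_a\langle P_d^T\one_a,\one_a\rangle
 =\frac1{n^2}\sum_{\ell\geq0}(1-\mu_\ell/5)^T
 \sum_a\langle f_\ell,\one_a\rangle^2.
\]
The functions $\one_a$ are orthogonal, with $\|\one_a\|^2=n^2-d$. By Bessel's
inequality the inner sum is at most $n^2-d$, with equality for $\ell=0$. Theorem
\ref{trace} now gives
\begin{equation}\label{moments}
 M_d=1-\frac d{n^2}+O\bigl(e^{-cT/n^4}\bigr).
\end{equation}
If $T/n^4\to\infty$, then every factorial moment tends to $1$, and $F_T$
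converges to $\Pois(1)$ by the method of moments.

Suppose instead that $T/n^4$ is bounded, and put $t=T/(c_{\puz}n^4)$. Applying
\eqref{marginal} to each piece gives $\E[F_T]=\theta_t(0)+o(1)$, and
$\theta_t(0)\geq1+4e^{-2\pi^2t}$ is bounded away from $1$. By \eqref{moments}
with $d=1,2$, the second moment of $F_T$ is bounded. So any subsequential limit
of $F_T$ has mean greater than $1$.
\end{proof}

\begin{proof}[Deduction of Corollary \ref{nocutoff}]
On the integers, convergence in distribution is equivalent to convergence in
total variation. Suppose that $T_n$ has both properties. If $T_n\leq Bn^4$ along
a subsequence, for some positive integer $B$, then $D_n(2Bn^4)\to0$ along it,
contrary to Theorem \ref{poisson}. Hence $T_n/n^4\to\infty$. But then Theorem
\ref{poisson} gives $D_n(\lfloor T_n/2\rfloor)\to0$, a contradiction.
\end{proof}

\subsection{Dragging the pieces}
Let $r$ be an integer with $\sqrt n\leq r\leq n$. For $y\in V$ let
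\[
 S(y)=\{p\in V:\ p_2\in\{-1,0,1\}\text{ or }p_1=y_1\}.
\]
This set is connected, has at most $4n$ points, and contains $y$, $e_1$ and
$e_2$. Given $y,y'\in V$ and $v\in\{0,\dots,r-1\}^2$, define a word $w(y,v,y')$
in the moves of the empty square as follows. Positions are relative to one
chosen piece, and the shortest paths are fixed once and for all.
\begin{enumerate}
 \item Go from $y$ to $e_1$ by a shortest path in $S(y)$.
 \item Repeat $v_1$ times the word
 $\leftarrow\,\uparrow\,\rightarrow\,\rightarrow\,\downarrow$. Each repetition
 advances the piece by $e_1$ and returns the empty square to relative position
 $e_1$.
 \item Go from $e_1$ to $e_2$ by $\uparrow\,\leftarrow$.
 \item Repeat $v_2$ times the word
 $\downarrow\,\rightarrow\,\uparrow\,\uparrow\,\leftarrow$, the mirror image of
 the word in (2).
 \item Go from $e_2$ to $y'$ by a shortest path in $S(y')$.
\end{enumerate}
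The word moves the chosen piece by $v$, and takes the relative position of the
empty square from $y$ to $y'$.

By \emph{stage $j$} we mean the random operation which applies $w(b-x_j,v,y')$
to the state $\sigma$, with $v$ and $y'$ independent and uniform. Let $W_j$ be
its transition matrix. Then $W=W_1\cdots W_d$ is the transition matrix of
stages $1,\dots,d$, performed in this order with independent choices.

\begin{lemma}\label{cost}
The matrix $W$ is doubly stochastic, and $\|f-Wf\|^2\ll n^2r^2\sE(f)$ for all
$f$.
\end{lemma}

\begin{proof}
Fix $j$ and let $A_y=\{\sigma:b-x_j=y\}$. By \eqref{move}, each move maps each
set $A_y$ bijectively onto another such set. So $w=w(y,v,y')$ maps $A_y$
bijectively onto $A_{y'}$. As $y'$ is uniform, $W_j$ is doubly stochastic, and
hence is a contraction of $\ell^2(\sX_d)$.

Let $q(p,h)^2=\sum_{\sigma\in A_p}|f(\sigma h)-f(\sigma)|^2$, so that
$\sum_{p,h}q(p,h)^2=2\sE(f)$. Let $\nu(p,h)$ count the times that $w$, started
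from $y$, makes the move $h$ from relative position $p$. Parts (1) and (5) are
self-avoiding and have length at most $4n$, while parts (2)--(4) have total
length at most $10r$. Hence $\|\nu\|\leq4\sqrt n+10r\leq14r$. The triangle
inequality along the word, followed by Cauchy--Schwarz, gives
\[
 \Bigl(\sum_{\sigma\in A_y}|f(\sigma w)-f(\sigma)|^2\Bigr)^{1/2}
 \leq\sum_{p,h}\nu(p,h)\,q(p,h)\leq14r\sqrt{2\sE(f)}.
\]
Square this, average over $v$ and $y'$, and sum over $y$. By Jensen's
inequality, $\|f-W_jf\|^2\ll n^2r^2\sE(f)$. Finally,
$\|f-Wf\|\leq\sum_j\|f-W_jf\|$, because the $W_j$ are contractions.
\end{proof}

\begin{lemma}\label{others}
During stage $j$, each piece other than piece $j$ moves $O(1)$ times.
\end{lemma}

\begin{proof}
While the empty square follows a self-avoiding path on the board, no piece moves
twice. This settles parts (1), (3) and (5). Each repetition in part (2) is also
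self-avoiding, and in it only piece $j$ moves to the right. So the horizontal
coordinate of another piece relative to piece $j$, lifted to $\zed$, drops by
$1$ or $2$ in each repetition. That piece can move only if this coordinate is
$0$, $1$ or $2$ modulo $n$ at the start of the repetition. There are fewer than
$n$ repetitions, so this happens at most $9$ times. Part (4) is symmetric.
\end{proof}

\begin{lemma}\label{spread}
We can write $W=W'+W''$, where
$\sum_{\sigma,\sigma'}W'(\sigma,\sigma')^2\leq(n/r)^{2d}$ and $W''$ has operator
norm $O(r^{-1/2})$.
\end{lemma}

\begin{proof}
Start from $\sigma=(x_1,\dots,x_d;b)$, and write $v^{(j)},y^{(j)}$ for the random
choices $v,y'$ made in stage $j$. Let $x_j'$ and $z_j=x_j'+v^{(j)}$ be the
positions of piece $j$ at the start and end of that stage. The empty square ends
the stage at $b_j=z_j+y^{(j)}$. Let $G$ be the event that no marked piece moves
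after its own stage. Let $W'(\sigma,\sigma')$ be the probability that $G$ occurs
and the final state is $\sigma'$, and put $W''=W-W'$.

On $G$ the final state is $(z_1,\dots,z_d;b_d)$. Given the earlier stages, $z_j$
is uniform on a set of $r^2$ squares, and $y^{(d)}$ is uniform on $V$
independently of the $z_j$. Thus $W'(\sigma,\sigma')\leq r^{-2d}/(n^2-1)$. The
rows of $W'$ sum to at most $1$ and $|\sX_d|\leq n^{2d}(n^2-1)$, which proves the
first bound.

If $G$ fails, then for some $j<m$ the empty square visits $z_j$ during stage
$m$. Throughout that stage it stays within distance $1$ of the rows and columns
through $x_m'$, $z_m$, $b_m$ and $b_{m-1}$. By Lemma \ref{others},
$x_s'=x_s+O(1)$ for every $s$. Hence a coordinate of $x_j+v^{(j)}-p$ is $O(1)$
modulo $n$, where $p$ is one of
\[
 x_m,\quad x_m+v^{(m)},\quad x_m+v^{(m)}+y^{(m)},\quad
 x_{m-1}+v^{(m-1)}+y^{(m-1)}.
\]
Each of these events has probability $O(1/r)$. Indeed, $v^{(j)}$ is independent
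of $p$, except in the last case with $m-1=j$, when the difference is
$-y^{(j)}$, which is uniform on $V$.

So $W''$ is a non-negative matrix with row sums $O(1/r)$. Its column sums are at
most $1$, since $W$ is doubly stochastic. By Cauchy--Schwarz,
\[
 \|W''f\|^2\ll\frac1r\sum_{\sigma,\sigma'}W''(\sigma,\sigma')|f(\sigma')|^2
 \leq\frac1r\|f\|^2.\qedhere
\]
\end{proof}

\subsection{Counting eigenvalues}

\begin{proof}[Proof of Theorem \ref{trace}]
Let $\delta>0$ be a small constant, depending only on $d$. If
$\mu_\ell\leq\delta/(nr)^2$, then Lemmas \ref{cost} and \ref{spread} give
\[
 \|W'f_\ell\|\geq1-O(\sqrt\delta)-O(r^{-1/2})\geq\frac34.
\]
On the other hand,
\[
 \sum_\ell\|W'f_\ell\|^2=\sum_{\sigma,\sigma'}W'(\sigma,\sigma')^2
 \leq(n/r)^{2d}.
\]
So fewer than $2(n/r)^{2d}$ eigenvalues are at most $\delta/(nr)^2$. Taking
$r=\lceil n/K\rceil$, we obtain
\[
 \#\Bigl\{\ell\geq0:\ \mu_\ell\leq\frac{\delta K^2}{4n^4}\Bigr\}<2K^{2d}
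 \qquad(K=1,2,\dots,\lfloor\sqrt n\rfloor).
\]
The case $K=1$ shows that $\mu_1>\delta/(4n^4)$.

Group the indices $\ell\geq1$ according to the largest integer $K\leq\sqrt n$
for which $\mu_\ell>\delta K^2/(4n^4)$. If $K<\lfloor\sqrt n\rfloor$, the group
has at most $2(K+1)^{2d}$ members. The last group has at most
$|\sX_d|\leq n^{2d+2}\leq(K+1)^{4d+4}$ members. By \eqref{lazy}, for
$T\geq n^4$,
\[
 \sum_{\ell\geq1}|1-\mu_\ell/5|^T
 \leq\sum_{K\geq1}(K+1)^{4d+4}\exp\Bigl(-\frac{\delta K^2T}{80n^4}\Bigr)
 \ll\exp\Bigl(-\frac{\delta T}{80n^4}\Bigr).\qedhere
\]
\end{proof}

\end{document}
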